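\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SAP}{\mathcal{SAP}}
\newcommand{\AP}{\mathcal{AP}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\lev}{\operatorname{lev}}

\begin{document}
\title{Noncompact manifolds with wide homotopy collars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guilbault and Tinsley characterized the nearly pseudo-collarable $n$-manifolds ($n\geq6$). They observed that these contain arbitrarily small wide homotopy collar neighborhoods of infinity, and asked whether any other manifolds do. We extend their characterization to all manifolds with such neighborhoods. The new condition on the fundamental group at infinity is obtained from theirs by giving up surjectivity. It comes from a finer theorem, which determines the fundamental groups of all homology collar neighborhoods of infinity. We then answer their question by showing that the new class is strictly larger in every dimension $n\geq6$. The examples are contractible open subsets of $\mathbb{R}^n$ whose fundamental groups at infinity are built from Steinberg groups.
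\end{abstract}
\maketitle

\section{Introduction}

Siebenmann's thesis \cite{Si} decides when the end of a high-dimensional manifold has an open collar neighborhood. In \cite{Gu1,GT1,GT2,GT4}, Guilbault and Tinsley developed weaker structures, pseudo-collars and near pseudo-collars, which can exist when the fundamental group at infinity is not stable. Two definitions from their work are central here.\medskip

\noindent A manifold is \emph{inward tame} when all of its clean neighborhoods of infinity are finitely dominated, and \emph{absolutely inward tame} when they are all homotopy equivalent to finite complexes.\medskip

\noindent A \emph{wide homotopy collar} is a pair $(N,A)$ in which $N$ is a clean neighborhood of infinity and $A\subseteq N$ is a compact codimension $0$ submanifold whose inclusion is a homotopy equivalence. We call a manifold \emph{widely collarable} if there are such pairs with $N$ arbitrarily small.\medskip

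\noindent So absolute inward tameness asks for abstract finite models of the neighborhoods of infinity, while wide collarability asks for compact cores inside them. The best sufficient condition for the latter that we know of is supplied by the following theorem, since nearly pseudo-collarable manifolds are widely collarable \cite[\S7]{GT4}.

\begin{theorem}[Guilbault--Tinsley \cite{GT4}]\label{GT}
For $n\geq6$, a $1$-ended $n$-manifold with compact boundary is nearly pseudo-collarable exactly when it is absolutely inward tame and its fundamental group at infinity is $\SAP$-semistable.
\end{theorem}

Here $\SAP$-semistability means that the fundamental group at infinity can be represented by \emph{surjections} $G_{i+1}\to G_i$ of finitely presented groups that are homologically $2$-connected with $\Z G_{i-1}$ coefficients. Later work of Gu and Guilbault \cite{GG} and of Gu \cite{G} treats noncompact boundaries. For compact boundary, their hypotheses reduce to stability and perfect semistability, both of which are stronger than $\SAP$-semistability.

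Our first result is that surjectivity of the $2$-connected maps can be dropped, and that the resulting condition is also necessary. We call it \emph{$\W$-semistability}; the definition is in \S\ref{towers}.

\begin{theorem}[Wide Collarability Characterization---simple version]\label{main}
Let $M^n$ be a $1$-ended manifold with compact boundary, $n\geq6$. Then $M^n$ is widely collarable if and only if
\begin{enumerate}
\item[a)] it is absolutely inward tame, and
\item[b)] its fundamental group at infinity is $\W$-semistable.
\end{enumerate}
\end{theorem}

This is deduced from Theorem \ref{prescribed}, which applies to every absolutely inward tame $M^n$ as above and says exactly which groups are fundamental groups of its homology collar neighborhoods of infinity. The existence half of Theorem \ref{GT} is a special case.

The paper \cite{GT4} ends by asking whether a widely collarable manifold must be nearly pseudo-collarable, and its authors regarded this as likely. Our second result gives a negative answer. Theorem \ref{main} therefore covers strictly more manifolds than Theorem \ref{GT}.

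\begin{theorem}\label{examples}
For every $n\geq6$ there are contractible, $1$-ended, absolutely inward tame open subsets $M_1$ and $M_2$ of $\mathbb{R}^n$ such that
\begin{enumerate}
\item $M_1$ is not widely collarable, and
\item $M_2$ is widely collarable but not nearly pseudo-collarable.
\end{enumerate}
\end{theorem}

Part (1) strengthens \cite[Theorem 1.4]{GT4} and shows that condition b) cannot be omitted. Most of the work goes into part (2). There we use Levine's method \cite{Le} (see also \cite{Ch}) of producing $2$-connected homomorphisms by solving equations over a group. The nearest algebraic precedent is the theorem of Mikhailov and Orr \cite{MO} that the kernel of the map from a group to its algebraic closure need not be an invisible subgroup. We need a phenomenon of that kind to recur infinitely often, in nested normal subgroups of a single finitely presented group.

Sections \ref{necessity}--\ref{structure} prove Theorem \ref{main}, \S\ref{sec-examples} proves Theorem \ref{examples}, and \S\ref{question} records a problem left open.

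\begin{remark}
An inward tame manifold with compact boundary has finitely many ends \cite{GT1}, and these can be treated one at a time. We work in the PL category, where the bound $n\geq6$ in Theorem \ref{main} cannot be lowered to $5$; see Remark \ref{five}.
\end{remark}

\section{Definitions and Background}

\subsection{Homomorphisms that are $2$-connected over a group}

Our commutator convention is $[a,b]=aba^{-1}b^{-1}$. A \emph{group over $G$} is a group $H$ equipped with a surjection $H\to G$, whose kernel we denote by $\widehat H$. A homomorphism $H\to P$ is \emph{over $G$} if it commutes with these surjections. It is \emph{$2$-connected over $G$} if, in addition, $\widehat H\to\widehat P$ induces an isomorphism on $H_1(-;\Z)$ and a surjection on $H_2(-;\Z)$. By Shapiro's Lemma, this says that the relative groups $H_q(P,H;\Z G)$ vanish for $q\leq2$. The map $H\to P$ itself need not be onto.

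\begin{lemma}\label{basic}
\begin{enumerate}
\item Homomorphisms that are $2$-connected over $G$ are closed under composition, and are $2$-connected over every quotient of $G$.
\item Let $H\to H'\to P$ be homomorphisms over $G$. If the first is onto and the composite is $2$-connected over $G$, then $H'\to P$ is $2$-connected over $G$.
\item Let $J\leq\widehat H$ be normal in $H$. Then $H\to H/J$ is $2$-connected over $G$ if and only if $J=[J,\widehat H]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Composition is clear. A nonnegative free $\Z G$-complex that is exact in degrees $\leq2$ has a chain contraction in those degrees, and this survives a change of rings.

(2) The map $H_1(\widehat H)\to H_1(\widehat{H'})$ is onto and its composite with $H_1(\widehat{H'})\to H_1(\widehat P)$ is bijective, so both maps are bijective. Surjectivity on $H_2$ is inherited from the composite.

(3) Use the Stallings--Stammbach exact sequence \cite{St}
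\[
H_2(\widehat H)\to H_2(\widehat H/J)\to J/[J,\widehat H]\to H_1(\widehat H)\to H_1(\widehat H/J)\to0.\qedhere
\]
\end{proof}

We will also use Hopf's theorem. If $X$ is a connected complex and $\pi_1X$ is a group over $G$, then the sequence
\begin{equation}\label{hopf}
\pi_2(X)\to H_2(X;\Z G)\to H_2(\pi_1X;\Z G)\to0
\end{equation}
is exact.

\subsection{Semistability conditions on inverse sequences}\label{towers}

A \emph{tower} will mean an inverse sequence $G_0\twoheadleftarrow G_1\twoheadleftarrow\cdots$ of finitely presented groups and surjections. Two inverse sequences are \emph{pro-isomorphic} if they have subsequences that interleave in a commutative ladder. In a ladder between two towers every map is onto, being the last factor of a bonding map.

Given a tower, let $K$ and $J$ be the kernels of $G_{i+1}\to G_i$ and $G_{i+1}\to G_{i-1}$. Following \cite[\S2.3]{GT4}, an inverse sequence is \emph{$\AP$-semistable} if it is pro-isomorphic to a tower with $K\subseteq[J,J]$ for all $i\geq1$. It is \emph{$\SAP$-semistable} if one can achieve $K=[K,J]$ for all $i\geq1$. By Lemma \ref{basic}(3), the last equation says that $G_{i+1}\to G_i$ is $2$-connected over $G_{i-1}$.

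Consider now a factorization
\[
G_j\longrightarrow P\longrightarrow G_i
\]
of a bonding map of a tower through a finitely presented group $P$. Call it \emph{admissible} if the composite $G_k\to P$ is $2$-connected over $G_i$ for all $k\geq j$. By Lemma \ref{basic}(2), it is enough to check large $k$. An inverse sequence is \emph{$\W$-semistable} if it is pro-isomorphic to a tower that has an admissible factorization for every $i$.

\begin{lemma}\label{invariance}
Every $\W$-semistable tower itself has an admissible factorization for every $i$. Moreover,
\[
\SAP\text{-semistable}\ \Longrightarrow\ \W\text{-semistable}\ \Longrightarrow\ \AP\text{-semistable}.
\]
\end{lemma}

\begin{proof}
Let $\{H_a\}$ and $\{G_i\}$ be pro-isomorphic towers, the second having admissible factorizations. Given $a$, take a map $G_i\to H_a$ from the ladder, an admissible $G_j\to P\to G_i$, and a map $H_b\to G_j$ from the ladder. Each $H_c$ with $c\geq b$ is a quotient of some $G_k$, compatibly with the maps to $P$. So $H_b\to P\to H_a$ is admissible by Lemma \ref{basic}(1),(2).

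If every $G_{k+1}\to G_k$ is $2$-connected over $G_{k-1}$, then $P=G_{i+1}$ is admissible by Lemma \ref{basic}(1). Finally, if $G_j\to P\to G_i$ is admissible, then $H_1(\widehat G_k)\to H_1(\widehat G_j)$ is injective, where the kernels are taken over $G_i$. Thus $\ker(G_k\to G_j)\subseteq[\widehat G_k,\widehat G_k]$ for all $k\geq j$. A subsequence in which each $i$ is followed by such a $j>i$ exhibits $\AP$-semistability.
\end{proof}

\subsection{Neighborhoods of infinity}

Let $M^n$ be a $1$-ended manifold with compact boundary. A \emph{clean neighborhood of infinity} is a codimension $0$ submanifold that is closed as a subset, misses $\partial M^n$, and has complement with compact closure. It is a \emph{generalized $1$-neighborhood} if it and its boundary are connected and inclusion of the boundary induces a $\pi_1$-isomorphism.

A \emph{standard end structure} is a sequence $\{N_i\}$ of generalized $1$-neighborhoods with $N_{i+1}\subseteq\Int N_i$ and $\bigcap N_i=\emptyset$, such that the groups $G_i=\pi_1(N_i)$ form a tower. This tower represents the fundamental group at infinity. Base points are taken along a fixed proper ray and suppressed. For $i<k$ put
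\[
R_{i,k}=N_i-\Int N_k.
\]
By Van Kampen's theorem, $\pi_1(R_{i,k})\cong G_i$.

We quote the following from \cite[Theorem 1.2]{GT1} and \cite[Theorem 5 and Lemmas 11--14]{Gu1}. A summary is given at the start of \cite[\S4]{GT2}.

\begin{theorem}\label{prepare}
If $M^n$ is inward tame and $n\geq6$, then $M^n$ has a standard end structure. If $M^n$ is absolutely inward tame, the structure can be chosen so that $H_q(N_i,\partial N_i;\Z G_i)$ is zero for $q\neq n-2$ and finitely generated free for $q=n-2$.
\end{theorem}

An inward tame $M^n$ is absolutely inward tame exactly when its Wall obstruction $\sigma_\infty(M^n)\in\varprojlim\widetilde K_0(\Z G_i)$ vanishes \cite{Gu1}.

Let $\Lambda=\Z G_i$. For pairs in $N_i$, homology with coefficients in $\Lambda$ is computed from the chains of their preimages in the universal cover of $N_i$, and cohomology from the $\Lambda$-dual complex. The orientation character factors through $G_i$. So Poincar\'e--Lefschetz duality holds with these coefficients, using the usual twisted involution on $\Lambda$. Recall also that a nonnegative free complex whose homology is free and lies in a single degree is chain equivalent to that homology. This property survives a change of rings.

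The one embedding theorem we need is general position when $n\geq7$. For $n=6$ it is a case of Hudson's theorem \cite[Chapter VIII]{Hu}, proved by piping double points off the boundary.

\begin{theorem}\label{hudson}
Let $Q$ be a connected $n$-manifold, $n\geq6$, and let $B$ be a component of $\partial Q$ with $\pi_1B\to\pi_1Q$ onto. Any finitely many maps $(D^3,S^2)\to(Q,B)$ are homotopic, as maps of pairs, to pairwise disjoint proper embeddings.
\end{theorem}

\section{Some consequences of wide collarability}\label{necessity}

In this section $M^n$ is inward tame and $\{N_i\}$ is a standard end structure. A connected clean neighborhood of infinity $V\subseteq\Int N_i$ is a \emph{$\Z G_i$-homology collar} if $H_*(V,\partial V;\Z G_i)=0$. When $V$ is a generalized $1$-neighborhood, this is a $(\operatorname{mod}L)$-homotopy collar in the sense of \cite{GT4}, with $L=\ker(\pi_1V\to G_i)$.

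\begin{lemma}\label{core}
If $(N,A)$ is a wide homotopy collar and $N\subseteq\Int N_i$, then $N$ contains a $\Z G_i$-homology collar.
\end{lemma}

\begin{proof}
Discard the compact components of $N$, and shrink $A$ along a collar of $\partial A$ so that $A\subseteq\Int N$. Let $V$ be the noncompact component of $N-\Int A$.

Suppose $V$ met $\partial N$. Then some proper ray in $N$ would start on $\partial N$ and miss $A$. Intersection with that ray would give a homomorphism $H_{n-1}(N;\Z_2)\to\Z_2$ that is nonzero on a parallel copy of $\partial N$ and zero on all cycles in $A$. This is impossible, since $A\hookrightarrow N$ is a homotopy equivalence.

Therefore $\partial V=V\cap A$. By excision, $H_*(V,\partial V;\Z G_i)$ is a summand of $H_*(N,A;\Z G_i)=0$.
\end{proof}

\begin{proposition}\label{collar-admissible}
If $V$ is a $\Z G_i$-homology collar and $N_j\subseteq\Int V$, then $G_j\to\pi_1V\to G_i$ is admissible.
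\end{proposition}

\begin{proof}
The group $\pi_1V$ is finitely presented because $V$ is finitely dominated. Use $\Z G_i$ coefficients, fix $k\geq j$, and write $W_l=V-\Int N_l$ for $l\geq k$.

The complex $C_*(V,\partial V)$ is free and acyclic, so it has a chain contraction. This carries the finitely generated subcomplex $C_*(W_k,\partial V)$ into $C_*(W_l,\partial V)$ for some $l>k$. Hence $H^*(W_l,\partial V)\to H^*(W_k,\partial V)$ is zero. By duality and excision,
\begin{equation}\label{prozero}
H_*(V,N_l)\to H_*(V,N_k)\quad\text{is zero.}
\end{equation}
The map $H_*(V)\to H_*(V,N_k)$ factors through \eqref{prozero}, so $H_*(N_k)\to H_*(V)$ is onto. By \eqref{hopf}, so is $H_2(G_k)\to H_2(\pi_1V)$.

It remains to see that $H_1(N_k)\to H_1(V)$ is injective. Let $\alpha$ lie in its kernel. Since $G_l\to G_k$ is onto, $\alpha$ lifts to $H_1(N_l)$. The lift dies in $H_1(V)$, so it is the boundary of a class in $H_2(V,N_l)$. Now \eqref{prozero} gives $\alpha=0$.
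\end{proof}

\section{An embedded plus construction without surjectivity}

The theorem of this section is an embedded plus construction for $2$-connected homomorphisms, with a prescribed family of extra $3$-handles. The pattern of cell attachments goes back to Quillen and to Bousfield \cite{Bo}. The correction of $2$-cells by elements of $\pi_2$ is the spherical alteration of \cite{GT3}, where surjective homomorphisms are treated. We make that correction on an abstract complex and embed only afterwards, using the following lemma.

Throughout the section, $W$ is a compact connected $n$-manifold with $n\geq6$, and $B$ is a component of $\partial W$.

\begin{lemma}\label{embed}
Let $Y$ be obtained from $B$ by attaching finitely many cells of dimensions $1$, $2$ and $3$. Let $f:Y\to W$ extend the inclusion of $B$ and be onto on $\pi_1$. Then there is a cobordism $(T,B,B')$ in $B\cup\Int W$, made from a collar on $B$ and handles of index $\leq3$, such that
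\begin{enumerate}
\item some homotopy equivalence $Y\to T$ rel $B$, followed by inclusion in $W$, agrees with $f$ on $\pi_1$, and
\item $B'$ and $\overline{W-T}$ are connected, and their inclusions into $T$ and $W$, respectively, induce $\pi_1$-isomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the union of $B$ with the $1$- and $2$-cells. We may take $X$ to be a polyhedron and, by general position, assume that $f$ embeds it in $B\cup\Int W$. Let $T_0$ be a regular neighborhood of $X$, with frontier $B_0$, and put $W_0=\overline{W-T_0}$.

The manifold $T_0$ is a collar on $B$ with handles of index $\leq2$. Dually, $T_0$ arises from $B_0$, and $W$ from $W_0$, by attaching handles of index $\geq n-2\geq4$. So $B_0\hookrightarrow T_0$ and $W_0\hookrightarrow W$ are bijective on $\pi_q$ for $q\leq2$. The attaching maps of the $3$-cells of $Y$ can therefore be moved into $B_0$. They contract in $W$ because $f$ is defined on $Y$, so they contract in $W_0$. Also $\pi_1B_0\to\pi_1W_0$ is onto.

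Theorem \ref{hudson} turns these contractions into disjoint properly embedded $3$-disks in $W_0$. Add their regular neighborhoods to $T_0$ as $3$-handles, and call the result $T$. This gives (1). Statement (2) holds because the dual handles all have index $\geq n-3\geq3$.
\end{proof}

\begin{theorem}\label{plus}
Put $G=\pi_1W$ and $\Lambda=\Z G$. Suppose that $\pi_1B\to G$ is onto and factors as $\pi_1B\to P\to G$, where $P$ is finitely presented and the first map is $2$-connected over $G$. Let $\eta_1,\dots,\eta_r\in H_2(B;\Lambda)$ have trivial images in both $H_2(W;\Lambda)$ and $H_2(P;\Lambda)$. Then there is a cobordism $(T,B,B')$ in $B\cup\Int W$ satisfying Lemma \ref{embed}(2), such that
\begin{enumerate}
\item $\pi_1B\to\pi_1T\to\pi_1W$ is isomorphic to the given factorization, and
\item $H_q(T,B;\Lambda)=0$ for $q\neq3$, while $H_3(T,B;\Lambda)$ is free on classes whose boundaries are $\eta_1,\dots,\eta_r$.
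\end{enumerate}
\end{theorem}

\begin{proof}
All homology has coefficients in $\Lambda$. Note that $H_2(W)=\pi_2(W)$.\medskip

\noindent\textbf{Step 1.} (The $1$- and $2$-cells.) Attach finitely many $1$- and $2$-cells to $B$ to obtain $X$, with $\pi_1B\to\pi_1X$ equal to the given map to $P$. Extend $B\hookrightarrow W$ to a map $f:X\to W$ inducing $P\to G$.

Since $H_1(B)\to H_1(X)$ is bijective, $H_1(X,B)=0$ and $H_2(X)\to H_2(X,B)$ is onto. The exact sequence
\[
0\to H_2(X,B)\to C_2(X,B)\to C_1(X,B)\to0
\]
splits, so $H_2(X,B)$ is a finitely generated stably free summand of $C_2(X,B)$. After wedging finitely many $2$-spheres onto $X$, it is free. Let $c_1,\dots,c_m$ be a basis.

Lift $c_a$ to $H_2(X)$. The map $H_2(B)\to H_2(P)$ is onto, so the lift can be changed by a class from $B$ to make it vanish in $H_2(P)$. By \eqref{hopf}, $c_a$ is then the image of some $\sigma_a\in\pi_2(X)$. Again by \eqref{hopf}, the image of $\eta_b$ in $H_2(X)$ is represented by some $\tau_b\in\pi_2(X)$.\medskip

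\noindent\textbf{Step 2.} (Altering $f$.) The $c_a$ form a basis of a summand, so there is a homomorphism $d:C_2(X,B)\to\pi_2(W)$ with $d(c_a)=-f_*\sigma_a$. Change $f$ inside each $2$-cell $e$ of $X-B$ by adding the sphere $d(e)$. This does not affect $\pi_1$. It changes $f_*:H_2(X)\to H_2(W)$ by the composite
\[
H_2(X)\to H_2(X,B)\xrightarrow{\ d\ }H_2(W).
\]
So now $f_*\sigma_a=0$. Also $f_*\tau_b=0$, because this is the image of $\eta_b$ in $H_2(W)$.\medskip

\noindent\textbf{Step 3.} (The $3$-cells.) Attach $3$-cells to $X$ along all $\sigma_a$ and $\tau_b$ to obtain $Y$. By Step 2, $f$ extends over $Y$. In $C_*(Y,B)$, the boundaries of the first $m$ of these cells form a basis of $H_2(X,B)$, and the last $r$ cells are cycles. So $H_*(Y,B)$ is free on the last $r$ cells. The boundary in $H_2(B)$ of the $b$th one has the same image in $H_2(X)$ as $\eta_b$. It equals $\eta_b$, since $H_3(X,B)=0$. Now apply Lemma \ref{embed}.
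\end{proof}

\section{The structure of widely collarable ends}\label{structure}

We first prove the finer theorem mentioned in the introduction. It makes no assumption on the fundamental group at infinity.

\begin{theorem}[Homology collars with prescribed fundamental group]\label{prescribed}
Let $M^n$ ($n\geq6$) be a $1$-ended absolutely inward tame manifold with compact boundary, and let $\{N_i\}$ be a standard end structure. For a factorization $G_j\to P\to G_i$ of a bonding map through a finitely presented group, the following are equivalent.
\begin{enumerate}
\item The factorization is admissible.
\item There are a $\Z G_i$-homology collar $V$ and an isomorphism $\pi_1V\cong P$ under which $N_l\subseteq V\subseteq N_i$ induces $G_l\to P\to G_i$ for all large $l$.
\item There is a generalized $1$-neighborhood $V$ as in (2) for which $N_i-\Int V\hookrightarrow N_i$ is a homotopy equivalence.
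\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Proposition \ref{collar-admissible}. Assume (1). As in \cite[\S8]{Gu1}, we will cancel the $(n-2)$-dimensional homology of a small neighborhood by adding $3$-handles outside it.

Replace the $N_k$ with $k>j$ by neighborhoods in $\Int N_j$ that have the homological property in Theorem \ref{prepare}. The old and new neighborhoods interleave, so we still have a standard end structure, and the factorization is still admissible by Lemma \ref{basic}(2). Use coefficients in $\Lambda=\Z G_i$. For each $k>j$, the complex $C_*(N_k,\partial N_k)$ is now chain equivalent to a finitely generated free module in degree $n-2$.

Fix $k>j$. Choose $l>k$ so large that $R_{k,l}$ carries generators of $H_{n-2}(N_k,\partial N_k)$. Put $B=\partial N_l$ and $F=H^{n-2}(N_l,B)$, a finitely generated free module. Let $\Delta$ be the composite
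\[
\Delta:H_2(B)\cong H^{n-3}(B)\xrightarrow{\ \delta\ }F.
\]
Suppose that $(Q,B,B'')$ is any compact cobordism in $R_{i,l}$. Duality identifies the restriction $H^{n-3}(Q,B'')\to H^{n-3}(B)$ with $\pm\partial:H_3(Q,B)\to H_2(B)$. Hence, for the triple $(Q\cup N_l,Q,B'')$,
\begin{equation}\label{connecting}
\text{the coboundary }H^{n-3}(Q,B'')\to H^{n-2}(Q\cup N_l,Q)=F\text{ is }\pm\Delta\partial.
\end{equation}

\noindent\emph{Claim. There are $\eta_1,\dots,\eta_r\in H_2(B)$ that vanish in $H_2(R_{k,l})$ and whose images under $\Delta$ form a basis of $F$.}\medskip

By the choice of $l$, the map $H_{n-2}(N_k,\partial N_k)\to H_{n-2}(N_k,R_{k,l})$ is zero. Both pairs have chain complexes equivalent to free modules in degree $n-2$. So the map $H^{n-2}(N_k,R_{k,l})\to H^{n-2}(N_k,\partial N_k)$ is its dual, and is also zero. By exactness, the coboundary \eqref{connecting} is onto when $Q=R_{k,l}$. Lift a basis of $F$ to $H_3(R_{k,l},B)$ and take boundaries. This proves the claim.\medskip

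Put $W=R_{i,l}$, so that $\pi_1W=G_i$ and $\pi_1B=G_l$. The $\eta_b$ vanish in $H_2(W)$ because $R_{k,l}\subseteq W$. They vanish in $H_2(P)$ because $G_l\to P$ factors through $G_k=\pi_1(R_{k,l})$. Let $(T,B,B')$ be given by Theorem \ref{plus}, and set
\[
V=T\cup N_l,\qquad A=N_i-\Int V=\overline{W-T}.
\]
By Van Kampen's theorem $\pi_1V\cong\pi_1T\cong P$, with the required maps. Since $\partial V=B'$ and $\pi_1B'\cong\pi_1T$, the set $V$ is a generalized $1$-neighborhood.

Consider the triple $(V,T,B')$. The group $H^q(V,T)=H^q(N_l,B)$ vanishes unless $q=n-2$, and $H^q(T,B')\cong H_{n-q}(T,B)$ vanishes unless $q=n-3$. By \eqref{connecting} with $Q=T$, the coboundary between the two remaining modules takes a basis to a basis. Thus $H^*(V,B')=0$. The complex $C_*(V,B')$ is chain equivalent to a finite complex of finitely generated free modules, because $C_*(T,B')$ and $C_*(V,T)$ are. Its dual is contractible, so it is contractible as well. Hence $V$ is a $\Lambda$-homology collar.

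Finally, $\pi_1A\cong\pi_1W\cong\pi_1N_i$, and $H_*(N_i,A)\cong H_*(V,\partial V)=0$. By Whitehead's theorem $A\hookrightarrow N_i$ is a homotopy equivalence.
\end{proof}

\begin{theorem}[Wide Collarability Characterization---complete version]\label{complete}
For a $1$-ended manifold $M^n$ with compact boundary and $n\geq6$, the following are equivalent.
\begin{enumerate}
\item $M^n$ is widely collarable.
\item Every clean neighborhood of infinity $N$ belongs to a wide homotopy collar $(N,A)$ with $\partial N\subseteq A$.
\item $M^n$ is inward tame, its fundamental group at infinity is $\W$-semistable, and $\sigma_\infty(M^n)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1). Assume (1). Every clean neighborhood of infinity is the union of a smaller one of finite homotopy type and a compact manifold, glued along a closed manifold. So $M^n$ is absolutely inward tame. Choose a standard end structure. Lemma \ref{core} and Proposition \ref{collar-admissible} supply an admissible factorization for every $i$, and (3) follows.

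Assume (3). Given $N$, choose a standard end structure and an $N_i\subseteq\Int N$. By Lemma \ref{invariance} there is an admissible factorization over $G_i$. Let $V$ be as in Theorem \ref{prescribed}(3). A strong deformation retraction of $N_i$ onto $N_i-\Int V$ extends by the identity to one of $N$ onto $A=N-\Int V$.
\end{proof}

\begin{remark}
The existence half of Theorem \ref{GT} is recovered as follows. Under $\SAP$-semistability, the proof of Lemma \ref{invariance} gives admissible factorizations in which $G_j\to P$ is onto. Repeated use of Theorem \ref{prescribed} yields a cofinal sequence
\[
N_{i_1}\supseteq V_1\supseteq N_{i_2}\supseteq V_2\supseteq\cdots
\]
of generalized $1$-neighborhoods in which all inclusions are onto on $\pi_1$ and each $V_t$ is a $\Z G_{i_t}$-homology collar. The kernel of $\pi_1V_t\to G_{i_t}$ dies in $\pi_1V_{t-1}$. These are the defining properties of a near pseudo-collar structure $\{V_t\}$ \cite[\S4]{GT4}.
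\end{remark}

\begin{remark}\label{five}
A familiar example shows that Theorem \ref{main} fails for PL $5$-manifolds. Let $X$ be Freedman's closed simply connected $4$-manifold with intersection form $E_8\oplus E_8$ \cite{FQ}. Its Kirby--Siebenmann invariant vanishes, so $X\times\mathbb{R}$ has a PL structure. A connected PL neighborhood of one end, with compact boundary, is absolutely inward tame and simply connected at infinity. If it were widely collarable, the proof of Lemma \ref{core} would give a PL neighborhood $V$ with $H_*(V,\partial V;\Z)=0$. Then $\partial V$ would be a smoothable $4$-manifold homology cobordant to $X$, contrary to Donaldson's diagonalization theorem \cite{Do}.
\end{remark}

\section{The Examples: Proof of Theorem \ref{examples}}\label{sec-examples}

\subsection{Two towers of Steinberg groups}

For a unital ring $R$, the Steinberg group $\Gamma=\St_6(R)$ has generators $e_{\alpha\beta}(r)$, where $r\in R$ and $\alpha\neq\beta$ lie in $\{1,\dots,6\}$. Its relations are
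\begin{align*}
e_{\alpha\beta}(r)e_{\alpha\beta}(r')&=e_{\alpha\beta}(r+r'),\\
[e_{\alpha\beta}(r),e_{\beta\gamma}(r')]&=e_{\alpha\gamma}(rr')&&(\alpha\neq\gamma),\\
[e_{\alpha\beta}(r),e_{\gamma\delta}(r')]&=1&&(\beta\neq\gamma,\ \alpha\neq\delta).
\end{align*}
If $R$ is a finitely presented ring, then $\Gamma$ is a finitely presented group \cite[Theorem 3]{KM}. For every $R$, the group $\Gamma$ is perfect and its central extensions split \cite[proof of Theorem 5.10]{Mi}. So $H_1(\Gamma;\Z)=H_2(\Gamma;\Z)=0$.

Ideals are two-sided. For $x\in R$, let $K(x)$ be the normal closure of $e_{12}(x)$. The relations show that any other pair of indices gives the same subgroup, and that $K(x)$ contains $e_{\alpha\beta}(r)$ for all $r\in RxR$. Suppose that $R$ is finitely presented and that $x_0,x_1,\dots$ satisfy $x_{j+1}\in Rx_j^2R$. Put $K_j=K(x_j)$. Since $e_{13}(x_j^2)=[e_{12}(x_j),e_{23}(x_j)]$, we have
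\begin{equation}\label{derived}
K_{j+1}\subseteq[K_j,K_j],
\end{equation}
and the groups $G_j=\Gamma/K_j$ form a tower.

The \emph{first tower} comes from $R=\Z[x]$ and $x_j=x^{2^j}$.

To describe the second, call elements $(x,p,\mu,\nu)$ of a ring a \emph{cancelling quadruple} if
\begin{equation}\label{quad}
xp=px,\qquad p\nu=0,\qquad\mu p=\mu-\mu x.
\end{equation}
Then $\mu(1-x)x^k\nu=\mu x^kp\nu=0$, and so
\begin{equation}\label{powers}
\mu\nu=\mu x^k\nu\quad\text{for all }k\geq0.
\end{equation}
If $1-x$ were invertible, the same computation would give $\mu\nu=0$. As in Mal'cev's examples of rings that do not embed in division rings, we will exploit an element that is nonzero but dies when an inverse is adjoined.

Let $R$ be the ring with generators $x,p,\mu,\nu,D,E,s^{\pm1}$, subject to \eqref{quad} and
\begin{equation}\label{ring}
\begin{gathered}
D\text{ commutes with }x,p,\mu,\nu,E,\qquad D^2E=D,\\
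s^{-1}Ds=D-1,\qquad s^{-1}\mu\nu s=xDE.
\end{gathered}
\end{equation}
The purpose of $D$, $E$ and $s$ is to produce infinitely many quadruples from finitely many relations. For $j\geq0$ put
\[
\varepsilon_j=s^{-j}DEs^j,\qquad f_j=\varepsilon_0\varepsilon_1\cdots\varepsilon_{j-1},\qquad x_j=xf_j,\qquad\mu_j=\mu f_j,
\]
with $f_0=1$.

\begin{lemma}\label{chain}
Each $(x_j,p,\mu_j,\nu)$ is a cancelling quadruple, and $x_{j+1}=s^{-1}\mu_j\nu s$.
\end{lemma}

\begin{proof}
The element $\varepsilon=DE$ is idempotent, and $D(1-\varepsilon)=(1-\varepsilon)D=0$. If $c$ commutes with $D$, then
\[
\varepsilon c(1-\varepsilon)=EcD(1-\varepsilon)=0\quad\text{and}\quad(1-\varepsilon)c\varepsilon=(1-\varepsilon)DcE=0,
\]
so $c$ commutes with $\varepsilon$. Conjugation by $s^j$ takes $D$ to $D-j$, which has the same centralizer. So every $\varepsilon_j$ commutes with the whole centralizer of $D$. In particular, the $\varepsilon_j$ commute with $x,p,\mu,\nu$ and $D$, and hence with each other.

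Thus $f_j$ is an idempotent commuting with $x,p,\mu,\nu$, which gives the first assertion. For the second, $s^{-1}\mu\nu f_js=x\varepsilon_0\cdot\varepsilon_1\cdots\varepsilon_j=x_{j+1}$.
\end{proof}

By Lemma \ref{chain} and \eqref{powers}, $x_{j+1}\in Rx_j^2R$. The resulting tower is the \emph{second tower}. We analyze the two towers in the next three subsections, and then realize them by manifolds.

\subsection{The first tower is not $\W$-semistable}

Let $h\mapsto\bar h$ be the map $\Gamma\to GL_6(R)$ that sends generators to elementary matrices. The \emph{level} $\lev H$ of a subgroup $H\leq\Gamma$ is the ideal generated by the entries of all $\bar h-1$ with $h\in H$. Then $\lev K(x)=RxR$. For normal subgroups $H$ and $H'$ we have $\lev(HH')=\lev H+\lev H'$ and
\begin{equation}\label{level}
\lev[H,H']\subseteq(\lev H)(\lev H')+(\lev H')(\lev H),
\end{equation}
because $\bar h$ and $\bar h'$ commute modulo the ideal on the right.

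\begin{proposition}\label{first}
The first tower is not $\W$-semistable.
\end{proposition}

\begin{proof}
Otherwise Lemma \ref{invariance} gives an admissible $G_j\to P\to G_0$. Stallings' theorem \cite{St} says that a homomorphism which is bijective on $H_1$ and onto on $H_2$ is an isomorphism modulo each finite term $\gamma_q$ of the lower central series. Apply it to $K_0/K_j\to\widehat P$ and to $K_0/K_{j+1}\to\widehat P$. We obtain $K_j\subseteq\gamma_q(K_0)K_{j+1}$ for every $q$. By \eqref{level}, $\lev\gamma_q(K_0)\subseteq(x^q)$. Taking $q=2^{j+1}$ gives $x^{2^j}\in(x^{2^{j+1}})$ in $\Z[x]$, which is false.
\end{proof}

\subsection{The second tower is $\W$-semistable}

The next lemma records the two operations underlying Levine's algebraic closure \cite{Le}, for one particular type of equation.

\begin{lemma}\label{moves}
Let $H$ be a group over $G$, let $a\in H$, and let $b,c\in\widehat H$. Consider the equation
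\[
y=c\,[[y,a],b].
\]
\begin{enumerate}
\item Adjoin to $H$ a generator $y$ with this relation, and send $y$ to $1\in G$. The map from $H$ to the resulting group is $2$-connected over $G$.
\item If $y_1,y_2\in\widehat H$ are both solutions, then the quotient map imposing $y_1=y_2$ is $2$-connected over $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Attach the corresponding $1$-cell and $2$-cell to a $K(H,1)$. In the cover with deck group $G$, the words $y$, $c$, $b$ and $[y,a]$ all lift to loops. So $[[y,a],b]$ lifts to a loop whose cellular chain is zero. The relative boundary of the $2$-cell is therefore $\pm$ the $1$-cell, and the relative $\Z G$-homology vanishes. Making the complex aspherical adds only cells of dimension $\geq3$, so the relative homology still vanishes in degrees $\leq2$.

(2) Let $J$ be the normal closure of $y_1y_2^{-1}$, and work modulo $[J,\widehat H]$. There $[y_1,a]$ and $[y_2,a]$ lie in $\widehat H$ and differ by an element that is central in $\widehat H$. So they have the same commutator with $b$, and the equation gives $y_1=y_2$. Hence $J=[J,\widehat H]$, and Lemma \ref{basic}(3) applies.
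\end{proof}

\begin{proposition}\label{kill}
Let $(x,p,\mu,\nu)$ be a cancelling quadruple in any finitely presented ring, let $\Gamma$ be the group $\St_6$ of that ring, and put $G=\Gamma/K(x)$. There are a finitely presented group $P$ over $G$ and a homomorphism $\Gamma\to P$ that is $2$-connected over $G$ and kills $K(\mu\nu)$.
\end{proposition}

\begin{proof}
Replacing $\mu$ by $\mu x$ preserves \eqref{quad} and, by \eqref{powers}, the product $\mu\nu$. So we may assume that $\mu$ lies in the ideal generated by $x$. Put
\begin{gather*}
u=e_{12}(\mu),\qquad a=e_{23}(1),\qquad b=e_{32}(x),\\
w=e_{14}(\mu),\qquad a'=e_{45}(1),\qquad b'=e_{54}(x),\\
v=e_{46}(\nu),\qquad g=e_{24}(p)e_{35}(p).
\end{gather*}
Then $u,w,b,b'\in K(x)$, and the following hold in $\Gamma$.
\begin{enumerate}
\item[i)] Each of $u,a,b$ commutes with each of $w,a',b',v$.
\item[ii)] $[[w,a'],b']=e_{14}(\mu x)$ and $[w,v]=e_{16}(\mu\nu)$.
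\item[iii)] $g^{-1}ug=u\,e_{14}(\mu p)=u\,e_{14}(\mu-\mu x)$.
\item[iv)] $g$ commutes with $v$, with $aa'$, and with $bb'$.
\end{enumerate}
Items i)--iii) are immediate from the relations, and $g$ commutes with $v$ because $p\nu=0$. For the rest of iv), conjugation by $e_{23}(t)e_{45}(t)$ sends
\[
e_{24}(p)\mapsto e_{25}(-pt)e_{24}(p),\qquad e_{35}(p)\mapsto e_{25}(tp)e_{35}(p).
\]
So it fixes $g$ whenever $tp=pt$. The index permutation $(23)(45)$ fixes $g$, so the same is true of $e_{32}(t)e_{54}(t)$. Take $t=1$ and $t=x$, respectively.

We now apply Lemma \ref{moves} six times. Each application preserves finite presentability. First adjoin a solution $y$ of
\begin{equation}\label{eq1}
y=u\,[[y,a],b].
\end{equation}
(It plays the role of $e_{12}(\mu(1-x)^{-1})$.) By i), the conjugates of $y$ by $w,a',b',v$ also solve \eqref{eq1}. Identify these four conjugates with $y$, one at a time. In the resulting group, the subgroups
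\[
S=\langle y,u,a,b\rangle\quad\text{and}\quad S'=\langle w,a',b',v\rangle
\]
commute. Consequently
\begin{equation}\label{product}
[[hh',aa'],bb']=[[h,a],b]\cdot[[h',a'],b']\qquad(h\in S,\ h'\in S').
\end{equation}

Taking $h=y$ and $h'=1$ gives $y=u\,[[y,aa'],bb']$. Conjugate this by $g$. By iii) and iv), $g^{-1}yg$ solves
\begin{equation}\label{eq2}
Y=u\,e_{14}(\mu-\mu x)\,[[Y,aa'],bb'].
\end{equation}
So does $yw$. Indeed, $e_{14}(\mu-\mu x)\in S'$ by ii), and so by \eqref{product} the right side of \eqref{eq2} at $Y=yw$ is
\[
u\,[[y,a],b]\cdot e_{14}(\mu-\mu x)\,e_{14}(\mu x)=yw.
\]
Both solutions map trivially to $G$. Identify them, and call the resulting group $P$.

In $P$ we have $w=y^{-1}g^{-1}yg$. Both $y$ and $g$ commute with $v$, so $e_{16}(\mu\nu)=[w,v]=1$.
\end{proof}

\begin{proposition}\label{secondW}
The second tower is $\W$-semistable.
\end{proposition}

\begin{proof}
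Apply Proposition \ref{kill} to $(x_i,p,\mu_i,\nu)$. By Lemma \ref{chain}, $K(\mu_i\nu)=K_{i+1}$. So we obtain a map $\Gamma\to P$ that is $2$-connected over $G_i$ and factors through $G_k$ for every $k>i$. By Lemma \ref{basic}(2), $G_{i+1}\to P\to G_i$ is admissible.
\end{proof}

\subsection{The second tower is not $\SAP$-semistable}

Call an ideal $I$ of a ring \emph{contracting} if the only ideal $J$ with $J\subseteq IJ+JI$ is $J=0$. We will detect the elements $x_j$ in algebras with contracting ideals. These are built by iterating a Rees--Munn matrix construction.

\begin{lemma}\label{munn}
Let $A'$ be a unital $\Q$-algebra with a contracting ideal $I'$, and let $x'\in I'$. Then $A'$ embeds, not necessarily unitally, in a unital $\Q$-algebra $A$ that has a contracting ideal $I\supseteq I'$ and a cancelling quadruple $(x,p,\mu,\nu)$ with $x\in I$ and $\mu\nu=x'$.
\end{lemma}

\begin{proof}
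Let $\mathcal B$ be the vector space of finitely supported matrices over $A'$, with rows and columns indexed by $\{*,0,1,2,\dots\}$. Write $a\langle\alpha,\beta\rangle$ for the matrix with the single entry $a$ in position $(\alpha,\beta)$. Give $\mathcal B$ the associative product
\[
a\langle\alpha,\beta\rangle\cdot b\langle\gamma,\delta\rangle=
\begin{cases}
ab\langle\alpha,\delta\rangle&\text{if }\beta=\gamma=*,\\
ax'b\langle\alpha,\delta\rangle&\text{if }\beta\neq*\text{ and }\gamma\neq*,\\
0&\text{otherwise.}
\end{cases}
\]
Make $\mathcal B$ a bimodule over the polynomial ring $\Q[x,p]$. On a side whose index is $*$, both $x$ and $p$ act as zero. For $k\geq0$, set
\begin{align*}
x\cdot a\langle k,\beta\rangle&=a\langle k+1,\beta\rangle,&p\cdot a\langle k,\beta\rangle&=0,\\
a\langle\alpha,k\rangle\cdot x&=a\langle\alpha,k+1\rangle,&a\langle\alpha,k\rangle\cdot p&=a\langle\alpha,k\rangle-a\langle\alpha,k+1\rangle.
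\end{align*}
The product of $\mathcal B$ is linear for the actions on the two outer indices. It does not depend on the numerical values of the inner indices, so $(\xi x)\zeta=\xi(x\zeta)$ and $(\xi p)\zeta=0=\xi(p\zeta)$ for $\xi,\zeta\in\mathcal B$. Hence $A=\Q[x,p]\oplus\mathcal B$ is an associative unital algebra.

Embed $A'$ by $a\mapsto a\langle*,*\rangle$, and put $\mu=1\langle*,0\rangle$ and $\nu=1\langle0,*\rangle$. Then \eqref{quad} holds and $\mu\nu=x'$.

Give the position $(\alpha,\beta)$ the \emph{degree} $\alpha+\beta$, counting $*$ as $0$. We use two observations.
\begin{itemize}
\item Multiplication by $x$ raises the degree of each term it does not kill, and multiplication by $p$ never lowers degrees.
\item In a nonzero product $a\langle\alpha,\beta\rangle\cdot b\langle\gamma,\delta\rangle$, either the entry is $ax'b$, or the entry is $ab$ and the degrees add.
\end{itemize}
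Let $I$ be the sum of $x\Q[x,p]$ and the set of matrices whose entries of degree $0$ lie in $I'$. By the observations, $I$ is an ideal. For an ideal $J'$ of $A'$, put $J''=I'J'+J'I'$. Let $F_d$ consist of the matrices with all entries in $J'$ and all entries of degree $<d$ in $J''$. The observations also give
\begin{equation}\label{filtration}
IF_d+F_dI\subseteq F_{d+1},
\end{equation}
since multiplying by a term of an element of $I$ either puts the entry into $J''$ or raises its degree.

Now let $J$ be an ideal of $A$ with $J\subseteq IJ+JI$. Its image $\bar J$ in $A/\mathcal B=\Q[x,p]$ satisfies $\bar J\subseteq x\bar J$, so it is zero, and $J\subseteq\mathcal B$. Let $J'$ be generated by the entries of the elements of $J$. Then $J\subseteq F_0$, and \eqref{filtration} gives $J\subseteq F_d$ for all $d$. So $J'\subseteq J''$. Since $I'$ is contracting, $J'=0$, and therefore $J=0$.
\end{proof}

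We return to the ring $R$ of the second tower, and put $I_0=RxR=\lev K_0$.

\begin{lemma}\label{detect}
An ideal $J$ of $R$ with $J\subseteq I_0J+JI_0$ contains none of the elements $x_d$.
\end{lemma}

\begin{proof}
Fix $d$. Start with $\Q[t]$, its contracting ideal $(t)$, and the quadruple $(t,0,0,0)$. Apply Lemma \ref{munn} $d$ times, always taking for $x'$ the first member of the latest quadruple. This gives an algebra $A$, a contracting ideal $I$, and cancelling quadruples $(x^{(j)},p^{(j)},\mu^{(j)},\nu^{(j)})$ for $0\leq j\leq d$, numbered so that the original one has index $d$. All $x^{(j)}$ lie in $I$, and $x^{(d)}=t\neq0$. For all other $j\in\Z$ take the zero quadruple. Then
\begin{equation}\label{shift}
\mu^{(j-1)}\nu^{(j-1)}=x^{(j)}\ \text{ for }j\neq0,\qquad\mu^{(-1)}\nu^{(-1)}=0.
\end{equation}

Represent $R$ by $\Z\times\Z$ matrices over $A$ with finitely many nonzero diagonals, as follows. Send $x,p,\mu,\nu$ to the diagonal matrices with $j$th entries $x^{(j)},p^{(j)},\mu^{(j)},\nu^{(j)}$. Send $D$ to $\operatorname{diag}(j)$, and send $E$ to $\operatorname{diag}(1/j)$, with entry $0$ at $j=0$. Send $s$ to the shift for which $s^{-1}\operatorname{diag}(c_j)s=\operatorname{diag}(c_{j-1})$. The last relation of \eqref{ring} is \eqref{shift}, and the other relations of $R$ are clear.

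Elements of $I_0$ go to matrices with entries in $I$. So the ideal $J_A$ generated by all entries of the images of elements of $J$ satisfies $J_A\subseteq IJ_A+J_AI$. Hence $J_A=0$. On the other hand, $\varepsilon_i$ goes to the identity matrix with its $i$th diagonal entry replaced by $0$. So the image of $x_d$ has $d$th diagonal entry $t\neq0$.
\end{proof}

\begin{proposition}\label{secondSAP}
The second tower is not $\SAP$-semistable.
\end{proposition}

\begin{proof}
Suppose it is pro-isomorphic to a tower $\{H_a\}$ satisfying the defining condition of $\SAP$-semistability. The ladder gives compatible surjections $\Gamma\to H_a$. Their kernels $L_a$ form a descending chain in which every $L_a$ contains some $K_j$, and every $K_j$ contains some $L_a$. The defining condition reads
\[
L_c=[L_c,L_{c-1}]\,L_{c+1}\qquad(c\geq1).
\]
Fix $a$ with $L_{a-1}\subseteq K_0$. For $c\geq a$ we get $L_c\subseteq[L_a,K_0]L_{c+1}$. By induction, $L_a\subseteq[L_a,K_0]L_c$ for all $c\geq a$.

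Choose $d$ with $K_d\subseteq L_a$, and then $c\geq a$ with $L_c\subseteq K_{d+1}$. By \eqref{derived},
\[
L_c\subseteq[K_d,K_d]\subseteq[L_a,K_0].
\]
Hence $L_a\subseteq[L_a,K_0]$. By \eqref{level}, the ideal $J=\lev L_a$ satisfies $J\subseteq I_0J+JI_0$. But $J$ contains $x_d$, contrary to Lemma \ref{detect}.
\end{proof}

\subsection{Construction of the manifolds}

In \cite[\S6.3]{GT4}, a particular tower of quotients of a free group satisfying \eqref{derived} is realized by a handle construction. The next proposition rests on the same principle, that commutator relations have zero homological boundary. We carry it out in the complement of a compactum.

\begin{proposition}\label{realize}
Let $\Gamma$ be a finitely presented group with $H_1(\Gamma;\Z)=H_2(\Gamma;\Z)=0$. Let $K_0,K_1,\dots$ be normal closures of finite subsets of $\Gamma$, satisfying \eqref{derived}. For each $n\geq6$ there is a contractible, $1$-ended, absolutely inward tame open subset of $\mathbb{R}^n$ whose fundamental group at infinity is represented by $\{G_j=\Gamma/K_j\}$.
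\end{proposition}

\begin{proof}
\textbf{Step 1.} (An acyclic polyhedron.) The second homology of a finite presentation complex of $\Gamma$ is free abelian, and it is spherical by \eqref{hopf}. Attaching $3$-cells along a basis gives an acyclic finite $3$-complex $X$ with $\pi_1X=\Gamma$. Apply Lemma \ref{embed} with $W$ the complement of an open ball in $S^n$, with $Y=\partial W\vee X$, and with $f$ constant on $X$. Restoring the ball gives a handlebody in $S^n$ that is homotopy equivalent to $X$ and has handles of index $\leq3$. Replacing $X$ by a spine of it, we may assume that $X$ is a subpolyhedron of $S^n$ of dimension $\leq3$.\medskip

\noindent\textbf{Step 2.} (Maps that vanish on relative chains.) Form $X_j$ abstractly by attaching $2$-cells to $X$ along a finite normal generating set of $K_j$. The boundary homomorphism $\pi_2(X_j,X)\to K_j$ is onto. By \eqref{derived}, each attaching loop of $X_{j+1}$ is therefore the boundary of an element of the commutator subgroup of $\pi_2(X_j,X)$. Such an element has zero Hurewicz image in the abelian group $H_2(X_j,X;\Z G_j)=C_2(X_j,X;\Z G_j)$. Use these elements to extend the identity of $X$ to $\varphi_j:X_{j+1}\to X_j$. Then $\varphi_j$ induces the zero map
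\[
C_*(X_{j+1},X;\Z G_j)\to C_*(X_j,X;\Z G_j).
\]

\noindent\textbf{Step 3.} (The manifold.) Since $2+3<n$, general position embeds $X_0$ in $S^n$ rel $X$. Let $C_0$ be a regular neighborhood of it. Inductively, move $\varphi_j$ rel $X$ to an embedding $X_{j+1}\to\Int C_j$, and let $C_{j+1}\subseteq\Int C_j$ be a regular neighborhood of the image. Put
\[
Z=\bigcap C_j,\qquad M=S^n-Z,\qquad N_j=C_j-Z.
\]
Since $Z\supseteq X$ is nonempty, $M$ is an open subset of $\mathbb{R}^n$.

The spines $X_j$ have codimension $\geq3$. So $\partial C_j$ and $R_{j,k}=C_j-\Int C_k$ are connected, their inclusions into $C_j$ are $\pi_1$-isomorphisms, and $S^n-\Int C_k$ is simply connected. Taking unions over $k$, we see that $M$ is simply connected and $1$-ended, and that $\{N_j\}$ is a standard end structure with tower $\{G_j\}$.\medskip

\noindent\textbf{Step 4.} (Contractibility and tameness.) By Step 2, $\varinjlim_kH^*(C_k,X)=0$ with coefficients in $\Z$ or in any fixed $\Z G_j$. With integer coefficients this gives $\varinjlim_k\widetilde H^*(C_k)=\widetilde H^*(X)=0$. By Alexander duality $M$ is acyclic, so it is contractible.

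With coefficients in $\Z G_j$, duality, excision and the sequences of the triples $(C_j,C_k,X)$ give
\[
H_q(N_j,\partial N_j)=\varinjlim_kH_q(R_{j,k},\partial C_j)\cong\varinjlim_kH^{n-q}(C_j,C_k)\cong H^{n-q}(X_j,X).
\]
This module is finitely generated free for $q=n-2$, and zero otherwise. By the relative Hurewicz theorem, a basis is represented by maps $(D^{n-2},S^{n-3})\to(N_j,\partial N_j)$. By Whitehead's theorem, $N_j$ is homotopy equivalent to $\partial N_j$ with these finitely many cells attached. Hence $M$ is absolutely inward tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Use Proposition \ref{realize} to realize the first and second towers by manifolds $M_1$ and $M_2$. By Theorem \ref{main} and Propositions \ref{first} and \ref{secondW}, $M_2$ is widely collarable and $M_1$ is not. By Theorem \ref{GT} and Proposition \ref{secondSAP}, $M_2$ is not nearly pseudo-collarable.
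\end{proof}

\section{A remaining question}\label{question}

For an absolutely inward tame manifold, pseudo-collarability, near pseudo-collarability and wide collarability can now each be read from the tower at infinity. We do not know which towers occur.

By \cite[Theorem 1.2]{GT4} they are $\AP$-semistable, but this is not sufficient. Let $G_j$ be the free product of $j$ copies of the alternating group $A_5$, with bonding maps that kill the last factor. The kernels are perfect, and the groups $H_2(G_j;\Z)=\Z_2^{\,j}$ have surjective bonding maps. An inward tame manifold with compact boundary has stable homology at infinity \cite{GT1}. If it realized this tower, then by \eqref{hopf} a single finitely generated group would map onto every $\Z_2^{\,j}$, which is impossible.\medskip

\noindent\textbf{Question.} \emph{Which towers represent the fundamental group at infinity of an absolutely inward tame open manifold?}

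\end{document}
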